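# An axial dipole as the only growing mode under modulated Taylor–Green forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dynamo problem for the Navier–Stokes flow driven by the Taylor–Green force, with the amplitude of the force as the only control. We prove that, at large magnetic Prandtl number $P$, a periodic modulation of this amplitude makes an axial dipole the only growing magnetic mode in the periodic box. No symmetry is imposed on the magnetic field, and the amplitude is constant except during an arbitrarily small fraction of the time. The leading Floquet multipliers for four inequivalent magnetic boundary conditions can be prescribed independently, to any accuracy. The lowest laminar threshold over all modulations is shown to be of exact order $P^{1/3}$, and constant amplitude is worse by an unbounded factor. Periodic solutions of the full MHD equations bifurcate from the laminar flow.

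## I. Introduction

The flow driven by the Taylor–Green (TG) force [1] is a standard numerical model of von Kármán dynamo experiments. Simulations in a periodic box produce an equatorial dipole [2,3], whereas the VKS experiment produces an axial one [4]. Krstulovic, Thorner, Vest, Fauve and Brachet [5] split the magnetic field into eight mirror-symmetry classes and found numerically an axial dipole in the class with insulating walls. At Reynolds number 30 its threshold is 73, against 9 for the equatorial dipole, so it is observed by imposing its symmetry. They also found that velocity fluctuations raise the threshold, while noting that time dependence may create new modes.

To our knowledge, dynamo action has not been proved for any flow driven by this force. The TG vortex itself is planar and is not a dynamo [6], so everything depends on the secondary flow created by inertia. In rigorous constructions, from that of Backus [7] to the smooth Ponomarenko dynamo [8] and the recent fast dynamos on the torus [9], the velocity field is chosen and the force has to follow. Here the spatial form of the force is fixed.

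Two quantitative questions also arise. Energy estimates bound from below the vertical motion that a dynamo needs [10,11], but for Kolmogorov flow the smallest perturbations found numerically are far above these bounds [12]. Time dependence can lower dynamo thresholds [13–15], but it is not known by how much for the TG force.

We show that modulating the TG force selects the axial dipole among all periodic fields, and that the resulting threshold matches the energy bound up to a constant. The cycle of winding, diffusive filtering and conversion that we use goes back to Backus [7]. The new point is that the steady streaming [16] of the TG force can perform the conversion, and can be tuned to act on one symmetry class only.

Section II states the results and puts the induction equation in a form suited to large magnetic Reynolds number. Section III treats the two phases of the cycle and proves the lower bounds. Section IV computes the multipliers of each class. Section V concerns the nonlinear equations, and Section VI discusses the scope of the results.

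## II. Theoretical preliminaries

### A. MHD equations and modulated forcing

All fields are $2\pi$-periodic with zero mean, and the magnetic diffusivity is one:

$$\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u=-\nabla p+P\Delta\mathbf u+\mathbf b\cdot\nabla\mathbf b+f(t)\mathbf v,\tag{1}$$

$$\partial_t\mathbf b=\nabla\times(\mathbf u\times\mathbf b)+\Delta\mathbf b,\qquad \nabla\cdot\mathbf u=\nabla\cdot\mathbf b=0.\tag{2}$$

The TG vortex is

$$\mathbf v=\cos z\,\nabla^\perp\psi,\qquad\psi=\sin x\sin y,\qquad\nabla^\perp=(\partial_y,-\partial_x,0).$$

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the volume-averaged $L^2$ product and norm, and $D=\mathbf v\cdot\nabla$.

In [5], $f(t)$ is adjusted to keep $a=\langle\mathbf u,\mathbf v\rangle/\|\mathbf v\|^2$ constant. We let $a$ be any smooth bounded function of $t\in\mathbb R$, which we call a *protocol*. The magnetic Reynolds number is $R=\sup|a|$, and the Reynolds number is $R/P$.

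**Lemma 1.** *There is $r_0>0$ such that, for each protocol with $R\le r_0P$, there are $f(t)$ and a solution $\mathbf u=a\mathbf v+\mathbf w$ of (1) with $\mathbf b=0$ and $\langle\mathbf w,\mathbf v\rangle=0$. Uniformly in time, in $H^3\subset C^1$,*

$$\mathbf w=\rho(t)\mathbf v_1+O(R^3/P^2),\qquad\rho(t)=8\int_0^\infty e^{-8Ps}a(t-s)^2ds\le R^2/P,\tag{3}$$

*where*

$$\mathbf v_1=\left(-\tfrac1{64}\sin2x\cos2z,\ -\tfrac1{64}\sin2y\cos2z,\ q\right),\qquad q=\tfrac1{64}(\cos2x+\cos2y)\sin2z.$$

*This solution has all the TG symmetries, is periodic if $a$ is, and attracts every non-magnetic Leray–Hopf solution with the same force.*

*Proof.* Let $\mathbb P$ be the projection on solenoidal fields orthogonal to $\mathbf v$. We solve

$$\mathbf w(t)=-\int_0^\infty e^{Ps\Delta}\,\mathbb P\nabla\cdot(\mathbf u\otimes\mathbf u)(t-s)\,ds.$$

The space $H^3$ is an algebra, and $e^{Ps\Delta}\nabla$ has norm at most $C(Ps)^{-1/2}e^{-Ps/2}$ on it. For small $R/P$, the right side is therefore a contraction on a ball of radius $CR^2/P$ in $C_b(\mathbb R;H^3)$. Take $f=a'+3Pa+4\langle\mathbf u\cdot\nabla\mathbf u,\mathbf v\rangle$.

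From $\mathbf v\cdot\nabla\mathbf v=\frac14(1+\cos2z)(\sin2x,\sin2y,0)$ we get $-\mathbb P(\mathbf v\cdot\nabla\mathbf v)=8\mathbf v_1=-\Delta\mathbf v_1$, which gives (3). Symmetry and periodicity follow from uniqueness. Attraction follows from the energy inequality for the difference of two solutions, since $\|\nabla\mathbf u\|_\infty\le CR\le P/2$. ∎

We call $\mathbf u$ the *laminar flow*. Until Section V we study (2) with this velocity.

### B. Symmetry classes and main results

Following [5], each pair of faces of $[0,\pi]^3$ is labelled I or C, according to whether the mirror symmetry of $\mathbf b$ makes it normal or tangent to those faces. This gives eight invariant classes, whose direct sum is the whole space. A quarter turn exchanges ICI with CII, and ICC with CIC. The axial dipole of [5] lies in III.

**Theorem 1.** *Choose real numbers $m_{\rm III}$, $m_{\rm CCC}$, $m_{\rm ICI}=m_{\rm CII}$ and $m_{\rm ICC}=m_{\rm CIC}$, and put $m_{\rm IIC}=m_{\rm CCI}=0$. For every sufficiently small $\delta>0$ there are $\kappa,T_0,P_0>0$ with the following property. For each $P\ge P_0$ there is a protocol of period $T_0$, with $R=(\kappa P)^{1/3}$ and with $a=R$ during a fraction at least $1-\delta$ of the period, such that:*

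*(i) Each class with $m\ne0$ has an algebraically simple real Floquet multiplier within $\delta$ of $m$. All other multipliers, in all eight classes, have modulus less than $\delta$.*

*(ii) If $m_{\rm III}\neq0$, the III mode at the end of a period can be normalized so that*

$$\|b_z-\sin x\sin y\|+\|R^{-1}\mathcal A+g_1\sin z\|<\delta.$$

*Here $\mathcal A$ is the toroidal potential defined in (4), and $g_1$ is a nonconstant, nondecreasing function of $|\psi|$.*

By (ii), the mode consists of a vertical flux of one sign along the cell $[0,\pi]^3$, together with an azimuthal field around the axis $x=y=\pi/2$. If $|m_{\rm III}|>1$ and the other numbers vanish, this axial dipole is the only growing mode in the periodic box. If $m_{\rm III}<-1$, it reverses in every period.

**Theorem 2.** *(a) There is $\kappa_0>0$ such that, if $P\ge1$ and $R^3\le\kappa_0P$, all magnetic fields decay exponentially, whatever the protocol.*

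*(b) For any $\kappa,\delta>0$ there is $P_0$ such that the same conclusion holds if $P\ge P_0$, $R^3\le\kappa P$ and $a(t)\ge\delta R$ for all $t$.*

Thus the lowest laminar threshold over all protocols lies between two constant multiples of $P^{1/3}$. For constant amplitude, the threshold divided by $P^{1/3}$ tends to infinity.

### C. Poloidal–toroidal form of the induction equation

A bar denotes the average over $x$ and $y$. The subscript $\perp$ denotes horizontal components and derivatives, and $\Delta_\perp^{-1}$ is zero on horizontal averages. We use

$$\mathbf f\wedge\mathbf g=f_xg_y-f_yg_x,\qquad\{f,g\}=\nabla^\perp f\cdot\nabla g.$$

The form $\langle f,\{g,h\}\rangle$ is totally antisymmetric. With $h=b_z$, write

$$\mathbf b_\perp=\nabla^\perp\mathcal A+\overline{\mathbf b}_\perp-\nabla_\perp\Delta_\perp^{-1}\partial_zh,\qquad\overline h=\overline{\mathcal A}=0.\tag{4}$$

Put $\mathbf F=h\mathbf u_\perp-u_z\mathbf b_\perp$. The vertical component of (2), the vertical component of its curl, and its horizontal average give

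$$\begin{aligned}
(\partial_t-\Delta)h&=-\nabla_\perp\cdot\mathbf F,\\
(\partial_t-\Delta)\mathcal A&=\mathbf u\wedge\mathbf b-\overline{\mathbf u\wedge\mathbf b}-\partial_z\Delta_\perp^{-1}(\nabla_\perp\wedge\mathbf F),\\
(\partial_t-\partial_z^2)\overline{\mathbf b}_\perp&=\partial_z\overline{\mathbf F}.
\end{aligned}\tag{5}$$

The mean field $\overline{\mathbf b}_\perp$ carries the equatorial dipole. It is expelled into layers of width $\ell=R^{-1/2}$ along the cell walls [17], and we build these layers into the variables.

Let $\zeta_0$ be the $\pi$-periodic function equal to $x-\pi/2$ on $(0,\pi)$. Let $\zeta$ be the continuous function obtained from it by linear interpolation within distance $\ell$ of $\pi\mathbb Z$. Set $\boldsymbol\xi=(\zeta(x),\zeta(y))$ and $\boldsymbol\xi_0=(\zeta_0(x),\zeta_0(y))$. Define $X=(h,A,\mathbf B)$ by

$$R^{1/2}\mathbf B=\overline{\mathbf b}_\perp-\partial_z\overline{h\boldsymbol\xi},\qquad RA=\mathcal A-R^{1/2}\boldsymbol\xi\wedge\mathbf B.\tag{6}$$

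Then $\overline A=0$ and $\|X\|\le\|\nabla X\|$. The change of variables respects the eight classes. In $x$ or $y$, type I means that $h$ is odd and $A$ is even. In $z$, it means that $h$ is even and $A$ is odd. Type C has the opposite parities.

On functions with zero horizontal average, define

$$Nh=\Delta_\perp^{-1}\nabla_\perp\cdot(h\nabla\psi),\qquad Sh=\partial_z(\cos z\,Nh)+\cos z\,N^*\partial_zh+\mathbf v\wedge\partial_z\overline{h\boldsymbol\xi_0}.$$

The operator $S$ is independent of $R$ and is bounded from $L^2$ to $H^{-1}$.

**Lemma 2.** *Let $R\ge1$ be any upper bound for $|a|$, and suppose that $R\|\mathbf w\|_{C^1}\le K$. Then*

$$\begin{aligned}
(\partial_t+aD-\Delta)h&=\{A,Rw_z\}+e_1,\\
(\partial_t+aD-\Delta)A&=(a/R)Sh+e_2,\\
(\partial_t-\partial_z^2)\mathbf B&=e_3,
\end{aligned}\tag{7}$$

*where $e$ is linear in $X$ and $\|e\|_{H^{-1}}\le C(1+K)R^{-1/4}\|\nabla X\|$.*

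*Proof.* Let $\mathbf r=\mathbf v_\perp-D\boldsymbol\xi$. Its first component is $(\pi/2\ell)\sin x\cos y\cos z$ in the layers around $x\in\pi\mathbb Z$, and zero elsewhere. It is odd across each layer, so it is the $x$ derivative of a function of size $O(\ell)$ supported there. The second component is similar. Hence, at each height, the components of $a\mathbf r$ are horizontal derivatives of functions with $L^2$ norm $O(R\ell^{3/2})=O(R^{1/4})$. Also

$$\|\nabla\boldsymbol\xi\|\le CR^{1/4},\qquad\|\boldsymbol\xi-\boldsymbol\xi_0\|\le CR^{-1/4},\qquad\|\mathbf b-R\nabla^\perp A\|\le CR^{3/4}\|\nabla X\|.$$

Write $\mathbf F=ah\mathbf v_\perp+\mathbf F_w$. Then $\|\mathbf F_w\|+\|\mathbf w\wedge\mathbf b\|\le CK\|\nabla X\|$, and

$$e_1=-\nabla_\perp\cdot\big(h\mathbf w_\perp-w_z(\mathbf b_\perp-R\nabla^\perp A)\big)$$

satisfies the stated bound.

The first and third equations of (5) give $e_3=R^{-1/2}\partial_z\mathbf G$, with

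$$\mathbf G=\overline{ah\mathbf r+\mathbf F_w+(\nabla_\perp h-\mathbf F_w)\cdot\nabla_\perp\boldsymbol\xi},\qquad\|\mathbf G\|\le C(1+K)R^{1/4}\|\nabla X\|.$$

Since $\mathbf v\wedge\nabla^\perp\mathcal A=-D\mathcal A$, the second equation gives

$$\begin{aligned}
R\,e_2={}&R^{1/2}(a\mathbf r+\Delta_\perp\boldsymbol\xi)\wedge\mathbf B-\partial_z(\boldsymbol\xi\wedge\mathbf G)+a\mathbf v\wedge\partial_z\overline{h(\boldsymbol\xi-\boldsymbol\xi_0)}\\
&+\mathbf w\wedge\mathbf b-\overline{\mathbf w\wedge\mathbf b}-\partial_z\Delta_\perp^{-1}(\nabla_\perp\wedge\mathbf F_w).
\end{aligned}$$

Each term has $H^{-1}$ norm at most $C(1+K)R^{3/4}\|\nabla X\|$. ∎

For laminar flows we may take $K=CR^3/P$. Since $D$ is antisymmetric, for fixed $K$ and large $R$ the system (7) is well posed in $L^2$ and

$$\frac d{dt}\|X\|^2+\|\nabla X\|^2\le C_K\|X\|^2.\tag{8}$$

Note that $X\in H^1$ implies $\mathbf b\in L^2$, and $\mathbf b\in H^1$ implies $X\in L^2$. By parabolic smoothing, (2) and (7) have the same nonzero Floquet multipliers, with the same multiplicities. Likewise, exponential decay of $X$ implies that of $\mathbf b$.

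## III. Amplitude fluctuations and dynamo threshold

### A. Winding by a unidirectional flow

Let $\mathcal I$ be the space of $L^2$ functions with $\overline\phi=0$ and $D\phi=0$. On each of the four vertical columns where $\psi\ne0$, these are functions of $\psi$ and $z$. Let $\Pi$ be the orthogonal projection on $\mathcal I$. Let $L$ be the self-adjoint operator on $\mathcal I$ defined by the form $\|\nabla\phi\|^2$ on the dense subspace $\mathcal I\cap H^1$. It has compact resolvent.

Elements of $\mathcal I$ are even under $x\mapsto\pi-x$ and under $y\mapsto\pi-y$, and so is $q$. We shall use twice the fact that

$$\langle\phi,\{\phi',q\}\rangle=0\quad\text{if }\phi,\phi'\text{ are even under }x\mapsto\pi-x.\tag{9}$$

Let $U_s=e^{sD}$ denote composition with the flow of $\mathbf v$. In action-angle variables, $U_s$ multiplies the $n$th angular harmonic by $e^{ins\omega(\psi)\cos z}$, where $\omega\neq0$. The Riemann–Lebesgue lemma gives

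$$U_{-s}\phi\rightharpoonup0\quad(s\to\infty)\qquad\text{if }\overline\phi=0\text{ and }\phi\perp\mathcal I.\tag{10}$$

The next lemma adapts to (7) the reduction to first integrals known for scalars with large drift [18,19].

**Lemma 3.** *Let $R\to\infty$ with $R^3/P$ bounded. Suppose that $a\ge\delta R$ on $[1/R,T-1/R]$ and that $a/R\to\alpha$ weak-$*$ in $L^\infty(0,T)$. If $X_R(0)\rightharpoonup(h^0,A^0,\mathbf B^0)$ in $L^2$, then $X_R(T)$ converges strongly to the value at $T$ of the solution of*

$$h'=-Lh,\qquad A'=-LA+\alpha Sh,\qquad\mathbf B'=\partial_z^2\mathbf B\tag{11}$$

*with data $(\Pi h^0,\Pi A^0,\mathbf B^0)$. Here $Sh$ is regarded as a functional on $\mathcal I\cap H^1$.*

*Proof.* By (8), $X_R$ is bounded in $L^\infty L^2\cap L^2H^1$. Thus $(\partial_t+aD)h_R$ and $(\partial_t+aD)A_R$ are bounded in $L^2H^{-1}$.

If $\phi\in\mathcal I\cap H^1$, the term $aD$ drops out of the equation for $\langle h_R,\phi\rangle$, which is therefore bounded in $H^1(0,T)$. Along a subsequence, $\langle h_R,\phi\rangle$ converges uniformly for every $\phi\in\mathcal I$. The same holds for $A_R$ and for the Fourier coefficients of $\mathbf B_R$.

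Next fix $s>0$ and a smooth $\phi$. Except on end intervals of length $O(1/R)$, define $t'(t)$ by $\int_t^{t'}a=s$. Then $t'-t\le s/(\delta R)$ and $dt'/dt\ge\delta$. Testing against the function transported by $a\mathbf v$ gives

$$\langle h_R(t),\phi\rangle=\langle h_R(t'),U_{-s}\phi\rangle+O(R^{-1/2}).$$

Consequently

$$\limsup_R\|\langle h_R,\phi\rangle\|_{L^2(0,T)}\le C\|U_{-s}\phi\|_{H^{-1}},$$

with $C$ independent of $s$ and $\phi$. By density this holds for all $\phi\in L^2$. For $\phi\perp\mathcal I$ with $\overline\phi=0$, the right side tends to zero as $s\to\infty$, by (10). The same argument applies to $A_R$.

The $L^2H^1$ bound makes high Fourier modes uniformly small. Hence $X_R\to X$ strongly in $L^2L^2$, with $h,A\in\mathcal I$. We can now pass to the limit in (7), tested against $\mathcal I\cap H^1$. The term $\{A,Rw_z\}$ disappears by (3) and (9). So $X$ is the unique solution of (11), and it is continuous in $L^2$.

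Along a further subsequence, $X_R(t)\to X(t)$ for almost every $t$. For such $t$, (8) gives $\limsup\|X_R(T)\|\le e^{C(T-t)}\|X(t)\|$. Letting $t\to T$ yields $\limsup\|X_R(T)\|\le\|X(T)\|$. The uniform convergence above gives $\langle X_R(T),X(T)\rangle\to\|X(T)\|^2$, and strong convergence follows. Uniqueness of the limit removes the subsequences. ∎

### B. Lower bounds on the threshold

*Proof of Theorem 2.* (a) Apply Lemma 2 with $R'=\max(R,R_0)$ in place of $R$, and put $X_\mu=(h,\mu A,\mathbf B)$ with $0<\mu<1$. Then

$$\frac12\frac d{dt}\|X_\mu\|^2\le-\Big[1-C\Big(\frac K\mu+\mu+\frac{1+K}{\mu R_0^{1/4}}\Big)\Big]\|\nabla X_\mu\|^2.$$

Choose $\mu$ small and then $R_0$ large, so that the bracket exceeds $1/2$ whenever $K\le\mu^2$. If $P\ge1$ and $R^3\le\kappa_0P$, then $R/P\le\kappa_0^{1/3}$ and $R^2/P\le\kappa_0^{2/3}$. For small $\kappa_0$, Lemma 1 applies and we may take

$$K=C\max(\kappa_0,R_0\kappa_0^{2/3})\le\mu^2.$$

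(b) By (a) we may assume $R^3>\kappa_0P$, so that $R\to\infty$ with $P$. The same weighted estimate shows that solutions of (11) decay exponentially, uniformly over $|\alpha|\le1$. Fix $T$ such that their propagator over time $T$ has norm at most $1/4$.

For large $P$, the propagator of (7) over every interval of length $T$ then has norm at most $1/2$. Otherwise we could translate the offending intervals to $[0,T]$, extract weak limits of $a/R$ and of the normalized initial data, and contradict Lemma 3. ∎

### C. Conversion by an oscillating flow

Identity (9) shows that the streaming $\mathbf v_1$ does not by itself regenerate the poloidal field. We get around this by oscillating the vortex with a skewed waveform. Let

$$Y(\theta)=\cos\theta-\cos2\theta,\qquad[Y]=0,\qquad[YY'^2]=-\tfrac34,$$

where $[\cdot]$ is the average over $\theta$. Fix $\sigma>0$ and $\beta\in C_c^\infty(0,\tau)$ with $|\beta|\le1/4$. On $[0,\tau]$ take

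$$a=s',\qquad s(t)=\sigma\beta(t)Y(Rt/\sigma).\tag{12}$$

On $[\tau,\tau+T]$ take $a=R$, apart from smooth ramps to zero of length $1/R$ at both ends. Extend $a$ with period $\tau+T$. For large $R$ we have $\sup|a|=R$ and $|a'|\le CR^2$.

Define

$$\Delta_\sigma(t)=\big[U_{\sigma\beta Y}\Delta U_{-\sigma\beta Y}\big],\qquad q_\sigma(t)=\beta^2\big[Y'^2\,U_{\sigma\beta Y}q\big].$$

The operator $\Delta_\sigma$ is uniformly elliptic and in divergence form. Let $H(t,t')$ be its propagator, which is a contraction, and set

$$JA=\int_0^\tau H(\tau,t)\{H(t,0)A,q_\sigma(t)\}\,dt.\tag{13}$$

The energy estimate shows that $J$ is bounded on $L^2$.

**Lemma 4.** *Let $R\to\infty$ with $R^3/P=\kappa$ fixed. The period map of (7) converges in operator norm. The limit acts as $e^{(\tau+T)\partial_z^2}$ on $\mathbf B$, and on $(h,A)$ as*

$$\mathcal M=\begin{pmatrix}E&0\\ \Gamma&E\end{pmatrix}\begin{pmatrix}H&\kappa J\\0&H\end{pmatrix},\tag{14}$$

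*where $H=H(\tau,0)$, $E=e^{-TL}\Pi$ and $\Gamma=\int_0^Te^{-(T-t)L}Se^{-tL}\Pi\,dt$.*

*Proof.* Since $|(a^2)'|\le CR^3$, we have $\rho=a^2/P+O(R^3/P^2)$. On $[0,\tau]$, (3) therefore gives

$$Rw_z=\kappa\beta^2Y'(Rt/\sigma)^2q+o(1)\quad\text{in }C^1.$$

Let $X_R(0)\rightharpoonup X^0$, and put $(\hat h,\hat A)=U_{s(t)}(h,A)$. The flow of $\mathbf v$ preserves area in each horizontal plane, so $U_s\{f,g\}=\{U_sf,U_sg\}$. Up to errors that tend to zero in $L^2H^{-1}$,

$$\begin{aligned}
\partial_t\hat h&=U_s\Delta U_{-s}\hat h+\kappa\beta^2Y'^2\{\hat A,U_sq\},\\
\partial_t\hat A&=U_s\Delta U_{-s}\hat A+\beta Y'\,U_sSU_{-s}\hat h.
\end{aligned}$$

As $s$ is bounded, $(\hat h,\hat A,\mathbf B)$ is bounded in $L^2H^1\cap H^1H^{-1}$. By the Aubin–Lions lemma, a subsequence converges strongly in $L^2L^2$, and weakly in $L^2$ at each time.

Move all operators onto a smooth test function. The resulting coefficients are periodic in $Rt/\sigma$ and converge weakly in $L^2L^2$ to their averages. The term containing $S$ averages to zero, because it is $Y'$ times a function of $Y$. The limit therefore solves

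$$\partial_th=\Delta_\sigma h+\kappa\{A,q_\sigma\},\qquad\partial_tA=\Delta_\sigma A,\qquad\partial_t\mathbf B=\partial_z^2\mathbf B.$$

Since $s(0)=s(\tau)=0$, this gives the right factor of (14), with weak convergence at time $\tau$. Lemma 3, with $\alpha=1$, gives the left factor and strong convergence at time $\tau+T$.

The limit operator is compact. If norm convergence failed, a weakly convergent sequence of unit vectors exhibiting the failure would contradict this strong convergence. ∎

## IV. Selection of the magnetic symmetry class

### A. Modes that survive a long winding phase

The trace of a $z$-independent element of $\mathcal I\cap H^1$ on the boundary of a cell is constant. If the element is odd in $x$ or $y$, this constant is zero. In each of these three parity sectors, comparison with the Dirichlet Laplacian on the square shows that $L$ has the simple eigenvalue 2, and no other below 5. An element even in both variables is $\pi$-periodic, so its Rayleigh quotient is at least 4. Dependence on $z$ adds a square integer.

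The lowest eigenvalue of $L$ is therefore 2, with eigenfunctions

$$\chi_1=\sin x\sin y,\qquad\chi_2=\sin x\,|\sin y|,\qquad\chi_3=|\sin x|\sin y,$$

and the rest of the spectrum lies in $[3,\infty)$. Let $\Pi_0=4\sum_j\chi_j\langle\chi_j,\cdot\rangle$ be the projection on these eigenfunctions.

Since $\chi_j\nabla\psi=\nabla(\chi_j\psi/2)$, we have

$$N\chi_1=\tfrac12\psi^2-\tfrac18,\qquad N\chi_j=\tfrac12\chi_j\psi\quad(j=2,3).$$

Define

$$g_j=(L-1)^{-1}N\chi_j,\qquad\gamma_j=g_j\sin z.$$

On $\mathcal I$ the last term of $S$ vanishes by parity. Hence $S$ is antisymmetric on $\mathcal I\cap H^1$, and

$$S\chi_j=-\sin z\,N\chi_j=-(L-2)\gamma_j.$$

Insert $\Pi_0+(\Pi-\Pi_0)$ on both sides of $S$ in $\Gamma$. The term with two factors $\Pi_0$ vanishes, the term with none is $O(Te^{-3T})$, and the two mixed terms can be integrated directly. As $T\to\infty$ we obtain, in norm,

$$e^{2T}E\to\Pi_0,\qquad e^{2T}\Gamma\to\Gamma_\infty=4\sum_j\big(\chi_j\langle\gamma_j,\cdot\rangle-\gamma_j\langle\chi_j,\cdot\rangle\big).$$

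Now fix $k>0$ and take $\kappa=ke^{2T}/\sigma$. Then

$$\mathcal M\to\mathcal M_\infty=\frac k\sigma\begin{pmatrix}0&\Pi_0J\\0&\Gamma_\infty J\end{pmatrix}.\tag{15}$$

As potentials $A$, the functions $\gamma_1,\gamma_2,\gamma_3$ belong to III, ICI, CII, and $\chi_1,\chi_2,\chi_3$ belong to CCC, CIC, ICC. These six classes are distinct, and $\mathcal M_\infty$ preserves each class. Its only possible nonzero eigenvalues are therefore

$$-\frac{4k}\sigma\langle\chi_j,J\gamma_j\rangle\quad\text{and}\quad\frac{4k}\sigma\langle\gamma_j,J\chi_j\rangle,\tag{16}$$

respectively, one in each of these classes. When the III eigenvalue is nonzero, its eigenvector is $(h,A)=(\chi_1,-\gamma_1)$.

**Lemma 5.** *On $(0,\pi)^2$, $g_1$ and $g_2$ are nonconstant, nondecreasing functions of $\psi$. Moreover,*

$$\langle g_1,\cos2x\rangle<0,\qquad\langle g_2,\cos2x\sin y\rangle<0.$$

*Proof.* The function $g_j$ is the unique minimizer on $\mathcal I\cap H^1$ of

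$$\|\nabla g\|^2-\|g\|^2-2\langle N\chi_j,g\rangle.$$

It is nonzero, is independent of $z$, and has the parities of $N\chi_j$. On the cell write $g_j=G(\psi)$. Replace $G$ by $\tilde G(s)=\int_0^s|G'|$, extend it with the same parities, and subtract the mean when $j=1$. The gradient norm is unchanged.

For $j=2$ we have $G(0)=0$, so $\tilde G\ge|G|$, and $N\chi_2\ge0$ on the cell. For $j=1$, the quantity $\|g\|^2$ is a variance, and $\langle N\chi_1,g\rangle$ is a covariance with an increasing function of $\psi$. Neither decreases, because $\tilde G(s)-\tilde G(s')\ge|G(s)-G(s')|$ for $s>s'$.

In both cases the functional does not increase, so uniqueness shows that $G$ is nondecreasing. It is nonconstant because $g_j\ne0$.

For fixed $y\in(0,\pi)$, $g_j$ is thus symmetric about $x=\pi/2$ and nondecreasing on $(0,\pi/2)$. On that interval $\cos2x$ is decreasing and has zero mean. Hence $\int_0^\pi g_j\cos2x\,dx\le0$, with strict inequality for $y$ near $\pi/2$. ∎

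### B. Multipliers for small displacement

Let $\sigma\to0$. Since $[Y]=0$, the coefficients of $\Delta_\sigma-\Delta$ are $O(\sigma^2)$. By the energy estimate, $H(t,t')$ differs from the heat propagator by $O(\sigma^2)$ as a map from $L^2$ to $L^\infty L^2\cap L^2H^1$. In $C^1$ we also have

$$q_\sigma=\beta^2[Y'^2]\,q-\tfrac34\sigma\beta^3Dq+O(\sigma^2).$$

The term of order zero contributes nothing to (16), by (9). Put

$$\Phi_j(t)=\big\langle e^{(\tau-t)\Delta}\chi_j,\{e^{t\Delta}\gamma_j,Dq\}\big\rangle.$$

Using the antisymmetry of the bracket, we find that the eigenvalues (16) in III, CCC, ICI and CIC are, in this order,

$$3k\int_0^\tau\beta(t)^3\big(\Phi_1(t),\ \Phi_1(\tau-t),\ \Phi_2(t),\ \Phi_2(\tau-t)\big)\,dt+O(\sigma).\tag{17}$$

The classes CII and ICC follow by a quarter turn. The pairing of I and C under time reversal reflects the duality of Favier and Proctor [20].

**Lemma 6.** *For at least one $\tau\in\{1,2\}$, the four functions in (17) are linearly independent on $(0,\tau)$.*

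*Proof.* We have

$$Dq=\tfrac1{64}\cos z\sin2z\;W,\qquad W=\cos3x\cos y-\cos x\cos3y.$$

Averaging over $z$ gives

$$256\,\Phi_j(t)=-e^{-t}\big\langle g_j,e^{t\Delta}\{e^{(\tau-t)\Delta}\chi_j,W\}\big\rangle.$$

Expanding in Fourier modes shows that this is a Laurent series in $e^t$, convergent for $0<\operatorname{Re}t<\tau$.

For $j=1$,

$$\begin{aligned}
\{\psi,W\}={}&-\tfrac12(\cos2x+\cos2y)-2\cos2x\cos2y+\cos4x+\cos4y\\
&+\tfrac12(\cos4x\cos2y+\cos2x\cos4y).
\end{aligned}$$

Thus $\Phi_1$ contains only the exponents $-3,-7,-15,-19$. The coefficient of $e^{-3t}$ in $256\,\Phi_1$ is $e^{-2\tau}\langle g_1,\cos2x\rangle$, which is nonzero by Lemma 5.

For $j=2$, the wave vectors of $\chi_2$ are $\mathbf k=(\pm1,2n)$. Those of $W$ are $\mathbf l=(\pm3,\pm1)$ and $(\pm1,\pm3)$. Each pair contributes a multiple of

$$e^{-\tau|\mathbf k|^2}e^{-(11+2\mathbf k\cdot\mathbf l)t}.$$

Since $\mathbf k\cdot\mathbf l$ is odd, every exponent of $\Phi_2$ is congruent to 3 modulo 4. The exponent $-5$ requires $\mathbf k\cdot\mathbf l=-3$, which occurs only for $n=0$ and $|n|=3$. The $n=0$ part of $\chi_2$ is $(2/\pi)\sin x$, and

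$$\{\sin x,W\}=\tfrac12(\cos2x+\cos4x)\sin y-\tfrac32(1+\cos2x)\sin3y.$$

The coefficient of $e^{-5t}$ in $256\,\Phi_2$ is therefore

$$-\pi^{-1}\langle g_2,\cos2x\sin y\rangle\,e^{-\tau}+c\,e^{-37\tau},$$

with $c$ independent of $\tau$. By Lemma 5 it vanishes for at most one $\tau$. Choose $\tau\in\{1,2\}$ for which it does not.

Among the four functions, only $\Phi_2(t)$ contains $e^{-5t}$, and only $\Phi_2(\tau-t)$ contains $e^{5t}$. Of the remaining two, only $\Phi_1(t)$ contains $e^{-3t}$, and only $\Phi_1(\tau-t)$ contains $e^{3t}$. Uniqueness of Laurent coefficients proves independence. ∎

### C. Prescribed multipliers and geometry of the unstable mode

*Proof of Theorem 1.* By Lemma 6 there are four distinct times at which the values of the four functions form an invertible matrix. Take narrow nonnegative bumps $\beta_i$ with disjoint supports around these times, and set $\beta=\sum_ic_i^{1/3}\beta_i$ with $c_i\in\mathbb R$. The integral in (17) is then an invertible linear function of $(c_i)$.

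Choose the $c_i$ so that the main term of (17), with $k=1$, equals the prescribed vector. Then rescale $\beta$ so that $|\beta|\le1/4$, and compensate by increasing $k$.

The remaining parameters are chosen in this order:

1. Take $\sigma$ small, so that the eigenvalues (16) are close to the prescribed numbers.
2. Take $T$ large and $\kappa=ke^{2T}/\sigma$, so that $\mathcal M$ is close to $\mathcal M_\infty$, the $\mathbf B$ block is close to zero, and $\tau/(\tau+T)<\delta/2$.
3. Take $P$ large and $R=(\kappa P)^{1/3}$, so that Lemma 1 applies, the ramps occupy less than a fraction $\delta/2$ of the period, and the period map is close to its limit in Lemma 4.

Under small perturbations in norm, the spectrum is upper semicontinuous and the spectral projections of isolated eigenvalues are continuous [21]. Applying this in each class gives (i), with $T_0=\tau+T$. The simple multipliers are real because the period map is real.

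The III eigenvector is close to $(\chi_1,-\gamma_1)$. In this class $\mathbf B=0$ by parity, so $\mathcal A=RA$. This gives (ii). ∎

## V. Nonlinear periodic solutions

The instability gives rise to solutions in which the Lorentz force is retained.

**Corollary.** *Take the construction of Theorem 1 with $m_{\rm III}=2$ and the other numbers zero, and with $\sigma$ small enough, then $T$ and $R$ large enough. Keep the protocol fixed and vary $P$, with the force given by Lemma 1. At some $P\in(R^3/\kappa,4R^3/\kappa)$, time-periodic solutions of (1)–(2) with $\mathbf b\neq0$ in class III bifurcate from the laminar flow.*

*Proof.* Consider the period map of (1)–(2) on solenoidal $H^1$ fields, with mirror-symmetric velocity and $\mathbf b$ in III. By the local theory of strong solutions, it is defined near the laminar state. There it is compact, differentiable and continuous in $P$.

The Lorentz force is quadratic, so the derivative of this map at the laminar state is block diagonal. The velocity block has spectral radius less than one, by the energy estimate of Lemma 1. The leading magnetic multiplier is close to 2 at $P=R^3/\kappa$. It is close to $1/2$ at $P=4R^3/\kappa$, since this change replaces $k$ by $k/4$. At both values all other magnetic multipliers are small.

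The Leray–Schauder index of a nondegenerate fixed point is $(-1)^n$, where $n$ counts the real multipliers larger than one with multiplicity [22]. It thus differs at the two ends of the interval. By homotopy invariance, other fixed points accumulate on the laminar branch at an intermediate $P$. They have $\mathbf b\neq0$, because the laminar flow attracts all non-magnetic solutions. ∎

## VI. Discussion and conclusion

The exponent $1/3$ has a simple origin. In one diffusion time, winding converts an axial field into an azimuthal field that is larger by a factor of order $R$. The streaming, of speed $R^2/P$, converts it back. The gain per cycle is thus proportional to $R^3/P$. At threshold the ratio of vertical to horizontal speed is of order $R^{-2}$, the smallest that the energy estimate allows. By comparison, the minimal perturbations of Kolmogorov flow found numerically in [12] scale as $R^{-1}$.

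The results extend those of [5] in three ways:

- The axial dipole can be the only growing mode, with no symmetry imposed on the magnetic field.
- The ranking of III, CCC, ICI and ICC is not fixed by the geometry of the force. The modulation can put their multipliers in any order, and can make the dipole reverse while the flow keeps every TG symmetry.
- Amplitude fluctuations of arbitrarily small relative mean square can lower the threshold by a factor that is unbounded as $P\to\infty$.

The proofs concern laminar flows at large $P$, far from liquid-metal parameters, and they do not give numerical values for $\kappa$ or $P_0$. In the growing mode, the azimuthal field exceeds the axial field by a factor of order $R$. We have not proved dynamo action at strictly constant amplitude, for which Theorem 2 gives only a lower bound. The direction of the bifurcation in Section V and the stability of the bifurcating solutions also remain open.
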